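# A short proof of the complexity classification for the one-dimensional fragment over words and trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kieroński and Kuusisto classified the complexity of satisfiability for the one-dimensional fragment of first-order logic over words, ω-words and trees. We give a short, self-contained proof of the whole classification. One lemma about forests translates the fragment into modal logic over the same signature, with exponential size and linear depth. All upper bounds follow from this translation by elementary counting, and one encoding gives all lower bounds. The same lemma also shows that over unordered trees the fragment is equivalent to two-variable logic with counting.

## 1. Introduction

### The theorem

Forests and trees are finite, ordered and unranked. Each node satisfies an arbitrary set of unary predicates. We write ↓, ↓⁺, →, →⁺ for child, proper descendant, next sibling and following sibling, and ↑, ↑⁺, ←, ←⁺ for their converses. Siblings are always distinct, and the roots of a forest count as siblings. A *row* is the sequence of all roots, or of all children of a node. A *word* is a forest consisting only of roots, and an *ω-word* is its infinite analogue.

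Let σ ⊆ {↓, ↓⁺, →, →⁺}. The *one-dimensional fragment* F₁[σ] has as atoms the unary predicates, equality and the relations in σ. It is closed under Boolean connectives and under blocks ∃y₁…yⱼ that leave at most one variable free.

**Theorem** (Kieroński and Kuusisto [9], extending [7, 8]). *Satisfiability for F₁[σ] is*

- **(a)** *NExpTime-complete over words and over ω-words, for σ = {→, →⁺};*
- **(b)** *2-ExpTime-complete over trees, if ↓ ∈ σ;*
- **(c)** *ExpSpace-complete over trees, if ↓⁺ ∈ σ and ↓ ∉ σ.*

### Previous proofs

The only proof of the full theorem that I know is in [9].

- For (a), it uses a normal form, profiles of positions, a contraction lemma, and a separate surgery on ω-words. The authors note that their translation into temporal logic gives an ExpSpace bound, and introduce profiles to do better.
- For (b), it reduces to a theorem of ten Cate and Segoufin on unary negation [2], and also sketches a direct argument.
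- For (c), it develops five-component profiles, procedures for composing them, a local consistency lemma, and two further contraction lemmas.

The lower bounds are imported from other logics.

### What is new

The contribution is a simpler proof. Its core, Lemma 1, says that the relative position of k nodes, negative information included, is certified by a tree of positive constraints on fewer than 3k nodes. This gives one direct translation into modal logic with three properties:

- exponential size, which gives (b);
- no use of the child relation unless σ contains it, which gives (c);
- linear modal depth, which gives (a).

There is no normal form and there are no profiles. We never have to track tuples of nodes through a cut in a model.

Several ideas are known. Gottlob, Koch and Schulz [5] rewrite conjunctive queries on trees into unions of acyclic ones. Translations into modal languages appear in [2, 9]. The modal arguments of Section 3 are versions of those of Sistla and Clarke [13] and Etessami, Vardi and Wilke [4] for words. On trees they reprove bounds of Marx [11] and of Benaim et al. [1], who treated two-variable logic without the child relation by translation. Section 4 combines a configuration encoding in the style of [2] with counters as in [1, 10].

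All of these steps are proved below. The proof of the Theorem cites only two general facts:

- NExpSpace = ExpSpace [12];
- alternating exponential time equals ExpSpace, and alternating exponential space equals 2-ExpTime [3].

## 2. The translation

Let ⇊ mean "descendant but not child" and ⇉ mean "following but not next sibling". Upper bounds pass to smaller signatures, so three settings suffice.

| Structures | σ | Vertical labels | Horizontal labels |
|---|---|---|---|
| words, ω-words | →, →⁺ | none | →, ⇉ |
| trees | ↓, ↓⁺, →, →⁺ | ↓, ⇊ | →, ⇉ |
| trees | ↓⁺, →, →⁺ | ↓⁺ | →, ⇉ |

In each setting, the vertical labels partition ↓⁺ and the horizontal labels partition →⁺.

A *pattern* is a nonempty forest p with labelled *links*. Each node is linked to its first child, if any, with a vertical label, and to its next sibling, if any, with a horizontal label. The links form a spanning tree of p, its usual first-child/next-sibling encoding.

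A *placement* of p in a structure is a map h on the nodes of p such that h(u) R h(v) for every link (u,v) with label R. Nothing else is required.

**Lemma 1.**

1. *Let u, v be nodes of a pattern p, and let R ∈ σ ∪ {=}. The truth value of h(u) R h(v) is the same for all placements h, and can be read off p.*
2. *Any k ≥ 1 nodes of a structure lie in the image of a placement of some pattern with fewer than 3k nodes.*

*Proof.* (1) A placement h sends each row to siblings, in the same order. If the row has a parent u, its first member goes to a proper descendant of h(u), and hence so do all its members. So h preserves →⁺ and ↓⁺.

In any forest, two nodes u, v satisfy exactly one of the following:

- u = v;
- u ↓⁺ v;
- v ↓⁺ u;
- u →⁺ v;
- v →⁺ u;
- u and v lie in the respective subtrees of two siblings u′ and v′, and u′ ↓⁺ u or v′ ↓⁺ v.

Each alternative is preserved by h. Hence h is injective and also reflects ↓⁺ and →⁺.

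If h(u) → h(v), then u →⁺ v and no node lies between u and v. So h(u) → h(v) holds exactly when (u,v) is a link labelled →. Likewise, when ↓ ∈ σ, h(u) ↓ h(v) holds exactly when v is a child of u and the link from u to its first child is labelled ↓.

(2) Let X be the given set of nodes. Start with the forest formed by X and its ancestors. While some node outside X has no sibling in the current forest, delete it and let its children take its place. Throughout this process:

- all leaves are in X;
- each row consists of siblings of the original structure;
- the members of a row are original proper descendants of the row's parent, if it has one.

So the links of the final forest p can be labelled to make the inclusion map a placement.

In a forest with ℓ leaves, the sum of (length − 1) over all nonempty rows is ℓ − 1. So at most 2(k − 1) nodes of p have a sibling. Every other node of p is in X. ∎

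The modal logic ML[σ] is built from ⊤ and unary predicates using ¬, ∧ and diamonds ⟨R⟩, where R or its converse is in σ. The formula ⟨R⟩α holds at u if α holds at some v with u R v. This is unary temporal logic on words and Core XPath on trees.

Every label and its converse has a definable diamond. For example, ⟨⇉⟩α is ⟨→⟩⟨→⁺⟩α, and ⟨⇊⟩α is ⟨↓⟩⟨↓⁺⟩α. The *size* of a modal formula is its number of distinct subformulas, and we store each subformula once. Its *depth* is the maximal nesting of diamonds.

**Proposition 2.** *Let φ be an F₁[σ] formula of length n with at most one free variable. In exponential time one can compute an equivalent ML[σ] formula φ\*, over the same unary predicates, of size $2^{O(n\log n)}$ and depth O(n).*

*Proof.* We use induction on φ. Atoms in one variable and Boolean connectives are immediate. So let φ(x) = ∃y₁…yₖ₋₁ ψ, where x is a fresh dummy variable if φ is a sentence.

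The formula ψ is a Boolean combination of binary atoms and of formulas θ₁(z₁), …, θₛ(zₛ), each a unary atom or a quantified formula. Here every zⱼ is one of x, y₁, …, yₖ₋₁, and we take zⱼ = x if θⱼ is a sentence.

A *case* consists of:

- a pattern p with fewer than 3k nodes;
- a map g from the k variables to the nodes of p;
- a truth value for each θⱼ.

By Lemma 1(1), a case also gives a truth value to each binary atom, and hence to ψ. Call the case *good* if ψ comes out true.

For a node u of p, let $\lambda_u$ be the conjunction, over all j with g(zⱼ) = u, of $\theta_j^*$ or $\neg\theta_j^*$, as the case prescribes. By Lemma 1, φ holds at a node a if and only if, for some good case,

> (†) there is a placement h of p with h(g(x)) = a such that $\lambda_u$ holds at h(u) for every u.

Root the tree of links at g(x). Working inwards from its leaves, put

$$\alpha_u \;=\; \lambda_u\wedge\bigwedge_v \langle R_{uv}\rangle\,\alpha_v .$$

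Here v ranges over the neighbours of u that are farther from g(x). The relation $R_{uv}$ is the label of the link between them, or its converse if the link points from v to u. The links are the only constraints on a placement, and they form a tree. So $\alpha_{g(x)}$ holds at a exactly when (†) does. Let φ\* be the disjunction of these formulas over all good cases.

There are at most $2^{O(k)}(3k)^k2^s=2^{O(n\log n)}$ cases. Each adds O(n) subformulas to those of the $\theta_j^*$. The block adds at most 6k to the depth. Summing over the blocks of φ gives both bounds, and the running time. ∎

For example, suppose φ(x) says that x has two incomparable descendants satisfying P and Q. In the third setting, one good case yields ⟨↓⁺⟩(⟨↓⁺⟩P ∧ ⟨→⟩⟨↓⁺⟩Q). The sibling step certifies incomparability without using the child relation.

## 3. Upper bounds

Closing the input φ existentially, we may assume it is a sentence. Then φ\* holds at all nodes of a structure or at none. Let Φ be the set of subformulas of φ\*, let $N=|\Phi|=2^{O(n\log n)}$, and let d = O(n) be the depth of φ\*.

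A *type* is a subset of Φ that respects ⊤, ¬ and ∧. For r ∈ {↓, ↑, →, ←}, an *r-formula* is a member of Φ of the form ⟨r⟩α or ⟨r⁺⟩α. A labelling t of nodes by types is *consistent* if, at every node u and for every r, the r-formulas obey these *r-rules*:

$$\langle r\rangle\alpha\in t(u)\iff \alpha\in t(v)\text{ for some }v\text{ with }u\,r\,v, \tag{1}$$

$$\langle r^+\rangle\alpha\in t(u)\iff \alpha\in t(v)\text{ or }\langle r^+\rangle\alpha\in t(v)\text{ for some }v\text{ with }u\,r\,v. \tag{2}$$

The *true labelling* assigns to each node the formulas of Φ that hold there. It is clearly consistent.

**Lemma 3.** *Let t be a consistent labelling of a forest, and interpret each predicate P as {u : P ∈ t(u)}. Then t is the true labelling. The same holds for an ω-word, provided that whenever ⟨→⁺⟩α ∈ t(u), some later type contains α.*

*Proof.* We use induction on formulas, and only ⟨r⁺⟩α needs comment. If α holds at the end of a nonempty r-path from u, rule (2) carries ⟨r⁺⟩α back along the path into t(u). Conversely, if ⟨r⁺⟩α ∈ t(u), rule (2) lets us take r-steps until we reach a type containing α. This could go on forever only for r = → in an ω-word, and the proviso covers that case. ∎

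It remains to search for consistent labellings.

### Words

Call the formulas ⟨→⁺⟩α and ⟨←⁺⟩α in Φ *long*. Along a fixed word or ω-word, each long formula changes its truth value at most once. So the set of long formulas true at a position takes at most N + 1 values.

Every formula in Φ is built from ⊤, predicates and long formulas by Boolean connectives and at most d nested diamonds ⟨→⟩, ⟨←⟩. Hence the true type of position i is determined by which of the positions i − d, …, i + d exist, and by the predicates and long formulas true at them. The number of types occurring in the word is therefore at most

$$K=\bigl(2^n(N+1)+1\bigr)^{2d+1}=2^{\mathrm{poly}(n)}.$$

Draw an arrow from a type t to a type t′ if, when t′ directly follows t, the →-rules hold at t and the ←-rules hold at t′. Call a type *initial* if it contains φ\* and no ←-formula.

*Finite words.* By Lemma 3, φ has a finite model if and only if some walk leads from an initial type to a type with no →-formula. A model gives such a walk using at most K distinct types. Removing cycles leaves a walk of length at most K. We guess and check it.

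*ω-words.* We claim that φ has a model if and only if there is a walk of length at most K from an initial type, followed by a nonempty closed walk of length at most K², such that

> (‡) if ⟨→⁺⟩α belongs to a type on the closed walk, then α belongs to a type on the closed walk.

Given such walks, repeat the closed one forever. If ⟨→⁺⟩α belonged to some type and α to no later type, rule (2) would put ⟨→⁺⟩α in all later types, contradicting (‡). So Lemma 3 yields a model.

Conversely, take a model and consider the types that occur infinitely often. Any one of them leads to any one of them by a nonempty walk through such types, which can be shortened to length at most K. Joining at most K such walks gives a closed walk through exactly these types. It is reachable from the first type in at most K steps. It satisfies (‡), because if ⟨→⁺⟩α holds infinitely often then so does α.

Again we guess and check the walks. Both problems are thus in NExpTime.

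### Trees with the child relation

A possibly empty sequence of types t₁, …, tₘ *fits under* t if, for a parent labelled t with children labelled t₁, …, tₘ, the ↓-rules hold at the parent and all other rules hold at the children. A labelling of a tree is consistent exactly when the children of every node fit under it and the root's type has no ↑-, →- or ←-formula.

Fitting can be checked from left to right. One only needs to remember t, the previous type, and the union of the types seen so far, which takes O(N) bits.

The algorithm guesses a root type that contains φ\* and no ↑-, →- or ←-formula. It then calls the following procedure on that type.

> **Expand(t).** Guess a finite sequence t₁, …, tₘ one type at a time, checking that it fits under t. For each tᵢ, call Expand(tᵢ).

By Lemma 3, there is a finite successful execution if and only if φ is satisfiable.

An alternating machine runs this procedure without a stack. After guessing tᵢ, it branches universally between Expand(tᵢ) and the rest of the sequence. It uses space polynomial in N, so the problem is in 2-ExpTime.

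### Trees without the child relation

Now Φ contains no diamond ⟨↓⟩ or ⟨↑⟩. So whether a sequence fits under t depends on t only through the two sets

$$D(t)=\{\langle\downarrow^+\rangle\alpha\in t\},\qquad U(t)=\{\langle\uparrow^+\rangle\alpha\in\Phi:\ \alpha\in t\text{ or }\langle\uparrow^+\rangle\alpha\in t\}.$$

By rule (2), from a parent to a child D can only shrink and U can only grow.

Take a smallest consistently labelled tree with φ\* in the type of its root. Suppose a node u and its child v had the same pair (D, U). Replacing the forest below u by the forest below v would give a smaller such tree. So the pair changes at every step down, and the tree has depth at most N.

We can therefore run Expand nondeterministically with a stack of at most N + 1 frames, each of O(N) bits. The problem is in NExpSpace = ExpSpace.

## 4. Lower bounds

Fix a one-tape alternating machine M. Each state is accepting, rejecting, existential or universal. In the last two cases there are two moves, numbered 0 and 1. Suppose that on input w the machine uses fewer than $2^m$ cells, where m ≥ |w| is polynomial in |w|.

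Regard a configuration as a cyclic word of length $2^m$, with the state written in the scanned cell. Symbol i of the b-th successor configuration is a fixed function $f_b$ of the symbols i − 1, i, i + 1.

We use unary predicates Conf, Cell, B₀, B₁, one predicate per symbol, and m predicates giving each node an *address* modulo $2^m$. Equality and successor of addresses have quantifier-free definitions of polynomial size. Let E(x,y) be a quantifier-free formula, chosen below. For a Conf-node c, say that:

- c *owns* x if Cell(x) and E(c,x);
- c′ is a *b-successor* of c if Conf(c′), $B_b(c')$ and E(c,c′).

The sentence $\Psi_E$ states the following.

1. Every Conf-node owns a cell. Every cell has exactly one symbol and at most one owner. Cells with the same owner and address are equal.
2. For every cell x there are c and y such that c owns both x and y, and the address of y is that of x plus one.
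3. There is a Conf-node all of whose cells carry the symbol that the initial configuration has at their address.
4. For all c, c′, x, y, z, y′ and b ∈ {0,1}: if c′ is a b-successor of c, and c owns x, y, z with consecutive addresses, and c′ owns y′ with the address of y, then the symbol of y′ is $f_b$ of the symbols of x, y, z.
5. No Conf-node owns a cell showing a rejecting state. If it owns a cell showing an existential (respectively universal) state, it has a b-successor for some (respectively each) b.

Every quantifier block here leaves at most one variable free. So $\Psi_E$ is in F₁, and it is computable in polynomial time.

*Soundness.* Suppose $\Psi_E$ has a model with no infinite E-path. By 1 and 2, each Conf-node owns exactly one cell at each address, and so spells a word. By 4, 5 and well-founded induction along E, M accepts from every reachable configuration spelled by a Conf-node. By 3, M accepts w.

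*Completeness.* Suppose M accepts w. Take a finite accepting computation tree. Mark its nodes Conf, and mark each non-root node $B_b$ according to the move that produced it. Attach to each node $2^m$ leaves spelling its configuration. The resulting tree T satisfies $\Psi_E$ whenever E(c,y) means "y is a child of c" for all Conf-nodes c.

We now choose E in three ways. None allows an infinite E-path.

**(b)** Take E(x,y) to be x ↓ y. Then F₁[↓] is hard for alternating exponential space, which is 2-ExpTime.

**(c)** Let M run in alternating exponential time, and choose m so large that T has depth less than $2^m$. Use m further predicates to give each node a number lev(x) < $2^m$. Take E(x,y) to be

$$x\downarrow^+y\ \wedge\ \mathrm{lev}(y)=\mathrm{lev}(x)+1,$$

without wrap-around. When lev is the depth in T, this is the child relation. So F₁[↓⁺] is ExpSpace-hard.

**(a)** Let M moreover have no universal states, and take E(x,y) to be just lev(y) = lev(x) + 1. The Conf-nodes of T now form a path, so each is the only node at its depth that has children. Thus E again has the required meaning.

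This sentence uses no navigational relation. Listing the nodes of T in any order gives a word model. Appending infinitely many positions that satisfy no predicate gives an ω-word model. So both problems are NExpTime-hard.

This completes the proof of the Theorem. ∎

## 5. Expressive power

The translation also gives the characterisations of F₁ in [9]. Write FO² for two-variable logic, GF² for its guarded fragment, C² for its extension by counting quantifiers, and UNFO for the unary negation fragment. We compare formulas with one free variable.

**Corollary** ([9]).

1. *Over words, ω-words, and trees with all four relations, the logics ML, GF², FO², C², UNFO and F₁ are equally expressive.*
2. *Over trees with σ = {↓, ↓⁺}, the logics F₁ and C² are equally expressive.*

*Proof.* (1) The standard translation embeds ML in UNFO and in GF² ⊆ FO² ⊆ C². A counting quantifier is expressed by a block of pairwise distinct variables, so C² embeds in F₁. Pulling existential quantifiers out through ∧ and ∨ embeds UNFO in F₁, since UNFO negates only formulas with at most one free variable. Proposition 2 closes both cycles.

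(2) We must translate F₁ into C². Modify the definition of a placement: keep the vertical links, labelled ↓ or ⇊, and require of each row only that its members go to pairwise distinct siblings. Lemma 1 holds for =, ↓ and ↓⁺ with the same proof, once the alternatives u →⁺ v and v →⁺ u are merged into "u and v are siblings". As in Proposition 2, it then suffices to express (†) in C², given C² formulas $\lambda_u$.

The nonempty rows of p, joined by the vertical links, form a tree. Root it at the row of g(x). Each row has an *entry node*: g(x) for the root row, and otherwise its endpoint of the link leading towards the root row. Working inwards, define for every node v

$$\beta_v=\lambda_v\wedge\bigwedge_u\langle R_{vu}\rangle\,\alpha_u,$$

where u ranges over the entry nodes of farther rows linked to v. For an entry node u whose row has other members v₁, …, vₛ, let $\alpha_u$ say that $\beta_u$ holds and that the current node has s distinct siblings satisfying $\beta_{v_1},\dots,\beta_{v_s}$ respectively. Then $\alpha_{g(x)}$ expresses (†).

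It remains to write the condition on siblings in C². Hall's theorem [6] says that finitely many sets have distinct representatives if and only if any c of them together contain at least c elements. So the condition says that, for every nonempty J ⊆ {1, …, s}, at least |J| siblings satisfy $\bigvee_{j\in J}\beta_{v_j}$.

Finally, a node has at least c ≥ 1 siblings satisfying β exactly when one of the following holds:

- it has a parent with at least c + 1 children satisfying β;
- it fails β and has a parent with at least c children satisfying β.

Both are C² properties. ∎
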